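# The continuum limit of the matrix discrete Bianchi–Ernst system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the continuum limit of the discrete Bianchi–Ernst system with values in an arbitrary finite-dimensional associative algebra. Its four sublattices converge, with error $O(h^2)$ in the mesh size $h$, to a solution of the matrix Ernst–Weyl system and to its Kramer–Neugebauer dual. Every smooth solution arises in this way. We prove the same estimate for the discrete Bianchi transformations and for their superposition. As special cases we obtain convergent integrable discretizations of the Bianchi system, of the non-isospectral chiral model and of the Einstein–Maxwell Ernst equations.

## 1. Introduction

Bianchi's system [1] for a vector $N\in\mathbb R^3$ reads
$$N_{,uv}=fN,\qquad 4\,N\cdot N=r:=U(u)+V(v),\tag{1}$$
where the factor 4 is a normalization. In signature $(+,-,-)$ it is the Ernst equation of colliding plane gravitational waves. It is the simplest reduction of the non-isospectral chiral model
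$$(r\Phi_{,v}\Phi^{-1})_{,u}+(r\Phi_{,u}\Phi^{-1})_{,v}=0,\qquad \Phi\in GL(q),\tag{2}$$
which for $q=3$ also contains the Einstein–Maxwell fields.

Nieszporski, Doliwa and Santini [2] proposed, as the discrete counterpart of (1), the equation
$$N_{(12)}+N=\frac{U_m+V_n}{(N_{(1)}+N_{(2)})\cdot(N_{(1)}+N_{(2)})}\,(N_{(1)}+N_{(2)}).\tag{3}$$
Here $(1)$ and $(2)$ denote the unit shifts of $m$ and $n$. They constructed its Bianchi transformation and the superposition formula. Schief [3] had met the same equation in the theory of isothermic surfaces, and its geometry was developed in [4].

This leaves two questions.

The first is whether (2) has a similar discretization. Cieśliński, Mikhailov, Nieszporski and Nijhoff [5] list (3) and a system derived from it as the only known non-isospectral results. They treat (2) for constant $r$, and find that their lattice model loses the unitary reduction when $q>2$.

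The second is whether the solutions and transformations of (3) approximate those of (1). For surfaces of constant negative curvature, where $r$ is constant, first-order convergence was proved by Bobenko, Matthes and Suris [6]. We know of no such theorem for (3). The answer cannot be a plain yes: for each value of the transformation parameter, a solution of (3) has a three-parameter family of transforms, while a solution of (1) has a one-parameter family.

In this paper we answer both questions. We consider the equation
$$(N_{(12)}+N)(N_{(1)}+N_{(2)})=U_m+V_n\tag{4}$$
in an associative algebra. It contains (3), because a vector $A$ in a Clifford algebra has the inverse $A/(A\cdot A)$. Allowing each of the four sublattices its own limit, we prove the following.

1. The smooth limits of solutions with bounded difference quotients are exactly the solutions of a matrix Ernst–Weyl system. Each is approximated to second order on any rectangle where it is regular (Theorem 1).
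2. The Bianchi transformations and their superposition converge at the same rate (Theorems 2 and 3).
3. The limits include all solutions of (1), of (2) and of the Einstein–Maxwell–Weyl Ernst equations. For the vacuum Ernst equation a single complex component suffices (Section 5).

**Remark.** Only the hyperbolic case, with real $u,v$ and $r\neq0$, is treated. The sign of $r$ is arbitrary.

The substitution $N\to(-1)^nN$ turns (4) into the noncommutative lattice potential KdV equation. Its consistency around a cube is known (see [7, 8]), and we reprove it only because the formulas are needed. Lattice equations of KdV type were related to the Ernst–Weyl equations in [9–11] in a different way: there the lattice parameters are the continuous variables, the site is fixed, and no limit is taken. The Riccati equations of Section 4 are a matrix version of those used in these works, and transformations of this kind go back to Harrison and Neugebauer [12]. The new results here are the identification of the continuum limit and the convergence theorems.

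Section 2 collects the algebra of (4). Sections 3 and 4 treat the limits of solutions and of transformations, and Section 5 the reductions.

## 2. The matrix discrete Bianchi–Ernst system

Let $\mathcal A$ be a finite-dimensional real or complex associative algebra with unit. Scalars belong to its ground field. If a product of two elements is a nonzero scalar, then both are invertible and they commute.

Fix a constant $k$ and put $\lambda=U_m-k$, $\mu=V_n+k$, $r=\lambda+\mu$. We call $N'$ a *Bianchi transform* of $N$ with parameter $k$ if
$$(N'_{(1)}-N)(N'-N_{(1)})=\lambda,\qquad (N'_{(2)}+N)(N'+N_{(2)})=\mu.\tag{5}$$
For vectors this is the upper-sign transformation of [2]. The lower-sign one is obtained by changing the signs of $N'$ and $k$. Equations (4) and (5) have the symmetry
$$(1)\leftrightarrow(2),\quad U\leftrightarrow V,\quad N\to-N,\quad N'\to N',\quad k\to-k.\tag{6}$$
We use the notation
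$$\begin{gathered}w=N'-N_{(1)},\qquad z=N'+N_{(2)},\qquad Q=N_{(1)}+N_{(2)}=z-w,\\ M=\mu w+\lambda z=\lambda Q+rw=rz-\mu Q.\end{gathered}\tag{7}$$

**Lemma 1.** *Let (4) hold on a face, with $\lambda\mu r\ne0$. Let $N'$ be given at the first vertex, with $w,z,M$ invertible. Then (5) has a unique solution on the four edges of the face, and this solution satisfies (4).*

*Proof.* The first two edges give $N'_{(1)}=N+\lambda w^{-1}$ and $N'_{(2)}=-N+\mu z^{-1}$. Hence
$$\begin{aligned}Q'&:=N'_{(1)}+N'_{(2)}=w^{-1}Mz^{-1}=z^{-1}Mw^{-1},\\ z_{(1)}&=\lambda w^{-1}+rQ^{-1}=w^{-1}MQ^{-1}=Q^{-1}Mw^{-1},\\ w_{(2)}&=\mu z^{-1}-rQ^{-1}=-z^{-1}MQ^{-1}.\end{aligned}\tag{8}$$
The other two edges give for $N'_{(12)}+N'$ the values
$$w+\mu z_{(1)}^{-1}=rzM^{-1}w,\qquad z+\lambda w_{(2)}^{-1}=rwM^{-1}z.$$
Both are equal to $rQ'^{-1}$. ∎

**Remark.** Formulas (8) do not use the invertibility of $M$. They show that $M$ is invertible whenever $z_{(1)}$ or $w_{(2)}$ is.

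We also need the five-point form of (4), an equation of discrete Toda type (cf. [13]). On a $2\times2$ block of faces put
$$D=N_{(12)}+N,\quad \xi=N_{(11)}-N,\quad \eta=N_{(22)}-N,\quad \omega=N_{(1122)}-N_{(11)}-N_{(22)}+N,$$
and $\delta_1=U_{m+1}-U_m$, $\delta_2=V_{n+1}-V_n$. The first three faces give
$$\xi_{(2)}=(r+\delta_1)(D+\xi)^{-1}-rD^{-1},\tag{9}$$
$$S:=N_{(112)}+N_{(122)}=(r+\delta_1)(D+\xi)^{-1}+(r+\delta_2)(D+\eta)^{-1}-rD^{-1}.$$
The fourth face then reads
$$\omega=F:=(r+\delta_1+\delta_2)S^{-1}-D-\xi-\eta.\tag{10}$$

Regard $F$ as a function of $D,\xi,\eta,r,\delta_1,\delta_2$. It vanishes identically for $\xi=0$, $\delta_1=0$, and also for $\eta=0$, $\delta_2=0$. Suppose that $D^{\pm1},r^{\pm1}$ are bounded and that $\xi,\eta,\delta_1,\delta_2=O(h)$. Then Taylor's formula gives
$$\begin{gathered}\partial_DF=O(h^2),\qquad \partial_\xi F,\ \partial_\eta F=O(h),\\ F=\xi D^{-1}\eta+\eta D^{-1}\xi-(\delta_1\eta+\delta_2\xi)/r+O(h^3).\end{gathered}\tag{11}$$

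## 3. The continuum limit

Let $\Omega=[0,L_1]\times[0,L_2]$, and let $\Omega_h$ be the set of sites $(m,n)$ with $(mh,nh)\in\Omega$. Take smooth scalar functions $U(u),\theta(u),V(v),\varphi(v)$ with $U+V\neq0$ on $\Omega$. Define the lattice parameters by
$$U_m=\big(U-(-1)^mh\,\theta\big)\big|_{u=(m+\frac12)h},\qquad V_n=\big(V-(-1)^nh\,\varphi\big)\big|_{v=(n+\frac12)h}.$$
For (1) and (2) one takes $\theta=\varphi=0$. In formulas for smooth fields, $r,\lambda,\mu$ stand for $U+V$, $U-k$, $V+k$.

A *quadruple* is a smooth $\mathcal A$-valued function $X(i,j;u,v)$ with parities $i,j\in\mathbb Z_2$. The shifts $(1)$ and $(2)$ act on $i$ and $j$. We write $a,c,d,b$ for the components of parities $00,10,01,11$. Put
$$P=X+X_{(12)},\quad Q=X_{(1)}+X_{(2)},\quad \sigma=\tfrac12U_{,u}+(-1)^i\theta,\quad \tau=\tfrac12V_{,v}+(-1)^j\varphi.$$
The limit system consists of the following equations, imposed at all four parities:
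$$PQ=r,\tag{12}$$
$$rX_{(2),u}=\sigma Q-QX_{,u}Q,\qquad rX_{(1),v}=\tau Q-QX_{,v}Q,\tag{13}$$
$$rX_{,uv}=X_{,u}QX_{,v}+X_{,v}QX_{,u}-\sigma X_{,v}-\tau X_{,u}.\tag{14}$$
With $Q=r(a+b)^{-1}$, equations (14) for $a$ and $b$ form a closed system, the *matrix Ernst–Weyl system*. The pair $c,d$ is its dual in the sense of Kramer and Neugebauer [14], as the next lemma shows.

**Lemma 2.** *Let $a,b$ solve the matrix Ernst–Weyl system on $\Omega$. For each value of $d$ at the origin they extend uniquely to a solution of (12)–(14).*

*Proof.* Let $P=a+b$. Let $\sigma,\tau$ be the coefficients of $a$, and $\tilde\sigma,\tilde\tau$ those of $b$. Equations (13) require
$$d_{,u}=\sigma P^{-1}-rP^{-1}a_{,u}P^{-1},\qquad d_{,v}=\tilde\tau P^{-1}-rP^{-1}b_{,v}P^{-1}.$$
By (14), both cross derivatives are equal to
$$P^{-1}\big[r(a_{,u}P^{-1}b_{,v}+b_{,v}P^{-1}a_{,u})-\sigma b_{,v}-\tilde\tau a_{,u}\big]P^{-1},$$
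so $d$ exists. Substituting $ra_{,u}=\sigma P-Pd_{,u}P$ and $rb_{,v}=\tilde\tau P-Pd_{,v}P$ into this expression gives (14) for $d$.

The function $c=rP^{-1}-d$ satisfies the same two first-order equations with $(a,\sigma,\tau)$ and $(b,\tilde\sigma,\tilde\tau)$ interchanged. Hence it satisfies (14) too. The remaining equations (13) are these four equations solved for the derivatives of $a$ and $b$. ∎

We compare a quadruple with lattice functions through its samples
$$X^h(m,n)=X(m\bmod2,\ n\bmod2;\ mh,nh).$$
For a function $e$ on a set of sites, let $\|e\|$ be the maximum of
$$|e|,\qquad h^{-1}|e_{(11)}-e|,\qquad h^{-1}|e_{(22)}-e|,$$
taken wherever these are defined. All $O$-estimates are uniform in the site.

To measure how well $X^h$ solves (4), define at a given point and parity
$$G(s,t)=X_{(1)}(u+s,v)+X_{(2)}(u,v+t)-R(s,t)\big[X(u,v)+X_{(12)}(u+s,v+t)\big]^{-1},$$
$$R(s,t)=\big(U-(-1)^is\theta\big)(u+\tfrac s2)+\big(V-(-1)^jt\varphi\big)(v+\tfrac t2).$$
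At a site, the four values $G(\pm h,\pm h)$ are the residuals of (4) on the four adjacent faces.

At $s=t=0$ we have $R_{,s}=\sigma_{(1)}$, $R_{,t}=\tau_{(2)}$ and $R_{,st}=0$. Therefore (12) gives $G=0$ there, equations (13) shifted by $(12)$ give $G_{,s}=G_{,t}=0$, and (14) shifted by $(12)$ gives $G_{,st}=0$. For a solution of (12)–(14) it follows that
$$\begin{gathered}G(\pm h,\pm h)=O(h^2),\\ G(h,\pm h)-G(-h,\pm h)=O(h^3),\qquad G(\pm h,h)-G(\pm h,-h)=O(h^3),\\ G(h,h)-G(h,-h)-G(-h,h)+G(-h,-h)=O(h^4).\end{gathered}\tag{15}$$
The last expression is the integral of $G_{,st}$ over $[-h,h]^2$, to which the linear Taylor terms do not contribute.

The next lemma controls the error along a single lattice line.

**Lemma 3.** *Let $x_m,y_m\in\mathcal A$ and scalars $\rho_m$ be given for $0\le m\le L/h$. Suppose that $x_m$, $y_m$, $\rho_m^{\pm1}$ and $(y_m+x_{m\pm1})^{-1}$ are bounded, and that $x_{m+1}-x_{m-1}$ and $\rho_m-\rho_{m-1}$ are $O(h)$. Suppose that the residuals*
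$$g_m^+=y_{m+1}+x_m-\rho_m(y_m+x_{m+1})^{-1},\qquad g_m^-=y_{m-1}+x_m-\rho_{m-1}(y_m+x_{m-1})^{-1}$$
*satisfy $g_0^+=O(h^2)$ and $g_m^+-g_m^-=O(h^3)$. If $\|\tilde x-x\|=O(h^2)$ and $\tilde y_0-y_0=O(h^2)$, then for small $h$ the recurrence*
$$(\tilde y_{m+1}+\tilde x_m)(\tilde y_m+\tilde x_{m+1})=\rho_m$$
*is solvable on the whole interval, and $\|\tilde y-y\|=O(h^2)$.*

*Proof.* Put $\varepsilon=\tilde y-y$. The first step gives $\varepsilon_1=O(h^2)$. Both residuals vanish for an exact solution, and their difference gives
$$\begin{aligned}\tilde y_{m+1}-\tilde y_{m-1}={}&(\rho_m-\rho_{m-1})(\tilde y_m+\tilde x_{m+1})^{-1}\\&-\rho_{m-1}(\tilde y_m+\tilde x_{m+1})^{-1}(\tilde x_{m+1}-\tilde x_{m-1})(\tilde y_m+\tilde x_{m-1})^{-1}.\end{aligned}\tag{16}$$
The pair $x,y$ satisfies (16) up to $O(h^3)$, and each term on the right contains a factor $O(h)$. As long as $|\varepsilon_m|\le h$, the next step is therefore defined and
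$$|\varepsilon_{m+1}-\varepsilon_{m-1}|\le Ch\,(|\varepsilon_m|+h^2).$$
The discrete Gronwall inequality gives $\varepsilon_m=O(h^2)$. For small $h$ this keeps $|\varepsilon_m|\le h$ throughout, and the last display gives the bound on the differences. ∎

We can now state the main theorem.

**Theorem 1.** *Let $X$ be a quadruple on $\Omega$.*

1. *Suppose that $X$ solves (12)–(14). Prescribe $N$ on the axes $m=0$ and $n=0$ with $\|N-X^h\|=O(h^2)$ along them, for instance $N=X^h$. Then for small $h$ equation (4) has a unique solution on all of $\Omega_h$ with these data, and $\|N-X^h\|=O(h^2)$ on $\Omega_h$.*
2. *Conversely, suppose that for a sequence $h\to0$ there are solutions $N$ of (4) on $\Omega_h$ with $\|N\|$ bounded and $\max|N-X^h|\to0$. Then $X$ solves (12)–(14).*

*Proof.* 1. Put $e=N-X^h$. Apply Lemma 3 with $x_m=X^h(m,0)$, $y_m=X^h(m,1)$ and $\rho_m=U_m+V_0$. Its residuals $g^\pm_m$ are the values $G(\pm h,-h)$ at the site $(m,1)$, so its hypotheses follow from (15). We obtain $N$ on the row $n=1$, with $\|e\|=O(h^2)$ along it. The column $m=1$ is treated in the same way.

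We continue by induction on $p$. Suppose that $N$ is known for $m+n\le p$, and that the norm $E_p$ of $e$ on this set is at most $h$. A site with $m+n=p+1$ and $m,n\ge2$ is the last vertex of a $2\times2$ block whose other eight sites are known. In this block $D=P+O(h)$ and $\xi,\eta,\delta_1,\delta_2=O(h)$. Thus $S$ is invertible, and (10) determines the new value.

By the last estimate in (15), $X^h$ satisfies (10) up to $O(h^4)$. The arguments of $F$ for $N$ and for $X^h$ differ by at most $2E_p$ in $D$, and by at most $hE_p$ in $\xi$ and $\eta$. Hence (11) gives
$$|e_{(1122)}-e_{(11)}-e_{(22)}+e|\le Ch^2(E_p+h^2).$$
This bounds the two new difference quotients of $e$, and then the new value of $e$, by $(1+C'h)E_p+C'h^3$. Taking account of the first two rows and columns, we get
$$E_{p+1}\le\max\{C_0h^2,\ (1+C'h)E_p+C'h^3\}.$$
Since $p\le(L_1+L_2)/h$, it follows that $E_p=O(h^2)$. For small $h$ this also closes the induction.

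2. Equation (12) is the limit of (4). In particular $D^{-1}$ is bounded. Fix a parity, an interior point of $\Omega$ and a small $\ell>0$. Below, $P,r,\sigma,\tau$ are evaluated at this point.

At sites of the chosen parity within distance $O(\ell)$ of the point, (9) gives
$$\xi_{(2)}=2h\sigma P^{-1}-rP^{-1}\xi P^{-1}+h\big(O(\ell)+o(1)\big).$$
Sum this along a row segment of length $\ell$. The sums of $\xi$ and $\xi_{(2)}$ telescope. Letting $h\to0$, dividing by $\ell$ and letting $\ell\to0$, we obtain the first equation (13). The second follows by symmetry.

By (11), $\omega=O(h^2)$. So in a square of side $\ell$ the difference $\xi$ is within $O(h\ell)$ of its value on the bottom side. Likewise $\eta$ is within $O(h\ell)$ of its value on the left side. Sum the expansion (11) over the blocks of the square and let $h\to0$. If $A$ and $B$ are the increments of $X$ along the bottom and left sides, the mixed increment of $X$ over the square is
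$$AP^{-1}B+BP^{-1}A-\ell(\sigma B+\tau A)/r+O(\ell^3).$$
Dividing by $\ell^2$ and letting $\ell\to0$ gives (14). ∎

**Remark.** The order is sharp. Take $r=1+u+v$, $\theta=\varphi=0$, and all components of $X$ equal to $\frac12\sqrt r$. With sampled data the error at the site $(1,1)$ is
$$\sqrt{1+h}-\tfrac12-\tfrac12\sqrt{1+2h}=\tfrac18h^2+O(h^3).$$

**Remark.** The smooth data $a(u,0)$, $c(u,0)$, $a(0,v)$, $d(0,v)$ sampled on the axes are arbitrary, provided that the two functions $a$ agree at the origin and $c+d$ is invertible there. Indeed, (13) gives ordinary differential equations for $d(u,0)$ and $c(0,v)$, and (12) then gives $b$ on the axes. Picard iteration solves the Goursat problem for $a,b$ near the origin, and Lemma 2 completes the quadruple.

## 4. The limit of the Bianchi transformation

Let $X$ solve (12)–(14), and let $\lambda\mu\neq0$ on $\Omega$. We use the notation (7) for quadruples. We call $X'$ a *transform* of $X$ with parameter $k$ if, at all parities, the pair $X,X'$ satisfies the algebraic relations (5) and the Riccati equations
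$$\lambda X'_{,u}=\sigma w+wX_{,u}w,\qquad \mu X'_{,v}=\tau z-zX_{,v}z.\tag{17}$$
The symmetry (6), extended by $u\leftrightarrow v$ and $\sigma\leftrightarrow\tau$, preserves (12)–(14) and (17).

**Theorem 2.**

1. *Equations (17) for the single component $a'$ are compatible. They therefore have a local solution for every initial value.*
2. *Let $a'$ be a solution on $\Omega$ with $w,z,M$ invertible. Then $a'$ extends uniquely to a transform $X'$ of $X$, and $X'$ solves (12)–(14).*
3. *Let $N$ be as in part 1 of Theorem 1, and let $N'(0,0)=a'(0,0)+O(h^2)$. For small $h$ the Bianchi transform $N'$ with this initial value exists on $\Omega_h$, solves (4), and satisfies $\|N'-X'^h\|=O(h^2)$.*

*Proof.* 1. Write $\alpha=X_{,u}$ and $\beta=X_{,v}$. From (13) and (17),
$$\begin{aligned}\mu r\,w_{,v}&=\tau M-rz\beta z+\mu Q\beta Q\\&=M(\tau-\beta z)-\mu Q\beta w=(\tau-z\beta)M-\mu w\beta Q.\end{aligned}\tag{18}$$
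The $v$-derivative of the first equation (17) is
$$\lambda\,\partial_vX'_{,u}=(\sigma+w\alpha)w_{,v}+w_{,v}\alpha w+wX_{,uv}w.$$
Insert the last two forms of (18) into the first two terms, in this order, and insert (14) into the third. The terms containing $\alpha Q\beta$ and $\beta Q\alpha$ cancel, and we get
$$\begin{aligned}\lambda\mu r\,\partial_vX'_{,u}={}&(\sigma+w\alpha)M(\tau-\beta z)+(\tau-z\beta)M\alpha w-\mu\sigma z\beta w-\mu\tau w\alpha w\\={}&(\sigma+w\alpha)M(\tau-\beta z)+(\tau-z\beta)M(\sigma+\alpha w)\\&-\lambda\sigma(\tau z-z\beta z)-\mu\tau(\sigma w+w\alpha w).\end{aligned}\tag{19}$$
The symmetry (6) interchanges $(w,\lambda,\sigma,\alpha)$ with $(z,\mu,\tau,-\beta)$ and leaves the last expression unchanged. Hence $\partial_vX'_{,u}=\partial_uX'_{,v}$ identically in $X'$.

2. At each point of $\Omega$, apply Lemma 1 to the face with vertices $a,c,d,b$. This defines $X'$. Since the two factors in each relation commute, (5) and (12) hold at all parities. Thus $w,z,M$ are invertible at all parities.

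It is enough to show the following: if (17) holds at one parity, then $X'$ satisfies (13) and (14) there, and (17) holds at the two neighbouring parities.

By (8), $wQ'z=zQ'w=M$. So (19) is exactly equation (14) for $X'$.

Next, differentiate $X'_{(1)}=X+\lambda w^{-1}$ in $u$. Using $U_{,u}=\sigma+\sigma_{(1)}$, we find
$$X'_{(1),u}=\sigma_{(1)}w^{-1}+\lambda w^{-1}X_{(1),u}w^{-1}.$$
Since $w_{(1)}=\lambda w^{-1}$, this is the first equation (17) shifted by $(1)$.

For the $v$-derivative, combine (18) with the identity
$$M\beta M+\lambda\mu\,Q\beta Q=r(\mu w\beta w+\lambda z\beta z).$$
The result is
$$\mu r\,X'_{(1),v}=K:=w^{-1}(M\beta M-\lambda\tau M)w^{-1}.$$
By (8) we have $z_{(1)}Q=Q'z=w^{-1}M$ and $Qz_{(1)}=zQ'=Mw^{-1}$. Therefore
$$\begin{aligned}r\big(\tau z_{(1)}-z_{(1)}X_{(1),v}z_{(1)}\big)&=\tau z_{(1)}(r-Mw^{-1})+w^{-1}M\beta Mw^{-1}=K,\\ \mu\big(\tau Q'-Q'X'_{,v}Q'\big)&=\tau Q'(\mu-Mw^{-1})+w^{-1}M\beta Mw^{-1}=K.\end{aligned}$$
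Here we used $r-Mw^{-1}=-\lambda Qw^{-1}$ and $\mu-Mw^{-1}=-\lambda zw^{-1}$. The first line gives the second equation (17) shifted by $(1)$. The second line gives the second equation (13) for $X'$. The remaining equations follow from the symmetry (6).

3. Along a row, the first relation (5) is the recurrence of Lemma 3, with $x=-X^h$, $y=X'^h$ and $\rho_m=U_m-k$. The residuals are $g_m^\pm=H(\pm h)$, where
$$H(s)=X'_{(1)}(u+s,v)-X(u,v)-\big(R(s,0)-V(v)-k\big)\big[X'(u,v)-X_{(1)}(u+s,v)\big]^{-1}.$$
Equations (5) and (17) give $H(0)=H_{,s}(0)=0$. Hence $H(h)=O(h^2)$ and $H(h)-H(-h)=O(h^3)$, so Lemma 3 applies, uniformly in the row. By symmetry it applies along the columns as well.

Construct $N'$ first on the column $m=0$, and from there along every row. Then $N'=X'^h+O(h^2)$ on $\Omega_h$, with the required bound on the row differences. In particular, the lattice quantities $w,z,M$ are invertible. Lemma 1 and induction on $m$ now show that the second relation (5) holds on every column and that $N'$ solves (4). A final application of Lemma 3 along the columns bounds the column differences. ∎

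The superposition formula passes to the limit as well.

**Theorem 3.** *Let $X',X''$ be transforms of $X$ with parameters $k'\ne k''$, and suppose that $X'-X''$ is invertible on $\Omega$ at all parities. Let $N',N''$ be the lattice transforms given by Theorem 2. Put*
$$N'''=N+(k''-k')(N'-N'')^{-1},\qquad X'''=X+(k''-k')(X'-X'')^{-1}.$$
*For small $h$, $N'''$ solves (4) and is a transform of $N'$ with parameter $k''$ and of $N''$ with parameter $k'$. The quadruple $X'''$ solves (12)–(14) and is related to $X'$ and $X''$ in the same way. Moreover $\|N'''-X'''^h\|=O(h^2)$.*

*Proof.* Apply Lemma 1 to the face $N,N'',N_{(2)},N''_{(2)}$, with $\lambda=k''-k'$ and $\mu=V_n+k'$. The element $M$ is invertible because $N'_{(2)}-N''_{(2)}$ is. The transformed face is $N',N''',N'_{(2)},N'''_{(2)}$, and the lemma gives the second relation (5) for both pairs $(N',N''')$ and $(N'',N''')$. The symmetry (6) gives the first relation. By Lemma 1 and the remark after it, $N'''$ solves (4).

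The estimate follows from the mean value theorem, since $N'''$ is a smooth function of $N,N',N''$. We may therefore pass to the limit in (5), and in (16) divided by $2h$. This gives (5) and (17) for $X'''$. By part 2 of Theorem 2, $X'''$ solves (12)–(14). ∎

**Remark.** After changing the signs of $N''$, $N'''$ and $k''$, the lattice formula for vectors is the superposition law of [2].

## 5. Reductions

### The Bianchi system

Let $\mathcal A$ be the Clifford algebra of a real scalar product of any dimension and signature, and let $\theta=\varphi=0$. Equations (4), (5) and (17) preserve vectors.

**Corollary 1.** *Every smooth solution $N$ of (1) on $\Omega$ is approximated, with error $O(h^2)$, by the solution of (3) with the same values on the axes. In the setting of Theorem 2, a discrete Bianchi transform converges to a single smooth vector field if and only if its limiting initial vector satisfies*
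$$(N'-N)\cdot(N'-N)=U-k,\qquad (N'+N)\cdot(N'+N)=V+k\tag{20}$$
*at the origin. The limit is then a Bianchi transform of $N$.*

*Proof.* Take all four components of $X$ equal to $N$. For vectors,
$$ABC+CBA=2(A\cdot B)C+2(C\cdot B)A-2(A\cdot C)B.$$
The constraint in (1) is (12), and it gives $4N\cdot N_{,u}=\sigma$ and $4N\cdot N_{,v}=\tau$. With these identities (13) holds automatically. Equation (14) becomes $rN_{,uv}=-4(N_{,u}\cdot N_{,v})N$, which under the constraint is equivalent to $N_{,uv}=fN$. So Theorem 1 applies.

By (5), the four components of $X'$ agree at the origin exactly when (20) holds. They solve the same equations (17), so they then agree everywhere. In that case (17) reads
$$\lambda(N'+N)_{,u}=(\sigma+2w\cdot N_{,u})(N'-N),\qquad \mu(N'-N)_{,v}=(\tau-2z\cdot N_{,v})(N'+N).$$
This is a Moutard transformation that preserves the constraint in (1), that is, Bianchi's transformation. ∎

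**Remark.** In $\mathbb R^3$ the conditions (20) define a conic. This explains the parameter count in the Introduction. The other transforms keep an oscillation of order one, and converge to solutions of (12)–(14) with unequal components.

### The chiral model

Let $\mathcal A$ be the algebra of $q\times q$ matrices, and let $\theta=\varphi=0$.

**Corollary 2.** *Let $\Phi$ solve (2) on $\Omega$. The solution of (4) with sampled data converges, with error $O(h^2)$, to $\Phi/2$ at the sites with $m+n$ even and to $r\Phi^{-1}/2$ at the others. In the setting of Theorem 2, the limit of a transform is again of this form if and only if $\gamma=a'c^{-1}$ satisfies*
$$r\gamma^2-2(\mu-\lambda)\gamma+r=0\tag{21}$$
*at the origin.*

*Proof.* Put $a=b=\Phi/2$ and $c=d=r\Phi^{-1}/2$. Then (14) for $a$ and $b$ is (2), and $c,d$ is the completion given by Lemma 2. So Theorem 1 applies.

By (5), the equality $c'=d'$ means $\mu z^{-1}-\lambda w^{-1}=2a$. Substituting $z=(\gamma+1)c$, $w=(\gamma-1)c$ and $4a=rc^{-1}$ turns this into (21). If it holds at the origin, then (5) also gives $b'=a'$ there. Both equalities persist on $\Omega$, because $X'$ and $X'_{(12)}$ solve the same equations (17). ∎

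Equation (21) is the equation of the pole trajectories of Belinski and Zakharov [15].

If $r>0$ and $\Phi^2=1$, we apply the corollary to the solution $\sqrt r\,\Phi$ of (2). All four sublattices then converge to $\frac12\sqrt r\,\Phi$. For real parameters and a constant Hermitian involution $J$, the condition $N^\dagger=JNJ$ is preserved exactly by (4) and (5), for every $q$, since it is stable under real linear combinations and inversion. This gives a convergent discretization of the involutive pseudo-unitary reductions of (2). As with the constraint in (1), the involutive constraint $4N^2=r$ holds on the lattice only up to $O(h^2)$.

### The Ernst equations

Let $U,V$ be real and $\theta,\varphi$ imaginary, and let $\sigma,\tau$ be the coefficients at parity $00$. The Ernst equations of an Einstein–Maxwell–Weyl field [16, 11] are
$$(\mathcal E+\bar{\mathcal E}+\chi\bar\chi)\,(rY_{,uv}+\sigma Y_{,v}+\tau Y_{,u})=r(\mathcal E_{,u}+\bar\chi\chi_{,u})Y_{,v}+r(\mathcal E_{,v}+\bar\chi\chi_{,v})Y_{,u},\tag{22}$$
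for $Y=\mathcal E$ and $Y=\chi$. Here $\chi$ describes the electromagnetic field and $\theta,\varphi$ the neutrino field.

**Corollary 3.** *Let $\mathcal E,\chi$ solve (22) on $\Omega$, with $\mathcal E+\bar{\mathcal E}+\chi\bar\chi\neq0$.*

1. *If $\chi=0$, there are solutions of the complex scalar equation (4) that converge, with error $O(h^2)$, to $\mathcal E$ on the sublattice $00$ and to $\bar{\mathcal E}$ on the sublattice $11$.*
2. *In general there are $2\times2$ solutions of (4) that converge on these sublattices, at the same rate, to*
$$a=\begin{pmatrix}\mathcal E&\chi\\0&\frac12\end{pmatrix},\qquad b=\begin{pmatrix}\bar{\mathcal E}&0\\-\bar\chi&\frac12\end{pmatrix}.$$
*They can be chosen so that the second row of $a$ and the second column of $b$ are reproduced exactly on the respective sublattices.*

*Proof.* For $a=\mathcal E$, $b=\bar{\mathcal E}$, equations (14) are (22) with $\chi=0$ and its conjugate. In the matrix case
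$$a_{,u}P^{-1}a_{,v}=\frac{\mathcal E_{,u}+\bar\chi\chi_{,u}}{\mathcal E+\bar{\mathcal E}+\chi\bar\chi}\,a_{,v},\qquad b_{,u}P^{-1}b_{,v}=\frac{\bar{\mathcal E}_{,v}+\chi\bar\chi_{,v}}{\mathcal E+\bar{\mathcal E}+\chi\bar\chi}\,b_{,u},$$
and likewise with $u,v$ interchanged. So (14) again reduces to (22) and its conjugate. In both cases Lemma 2 and Theorem 1 give the convergence.

For the last assertion, set $N=X^h$ at the site $(1,0)$ and at the sites with $m+n$ even in the first two rows and columns. Equation (4) determines the other sites of these two strips. By (15), the resulting data on the axes satisfy the hypothesis of Theorem 1.

Let $\pi=\mathrm{diag}(0,1)$. If $\pi\xi=\pi\eta=0$, then $\pi DS=(r+\delta_1+\delta_2)\pi$, and hence $\pi F=0$. By (10) and induction, $\pi N$ is constant on the sublattice $00$. The same argument with multiplication from the right shows that $N\pi$ is constant on the sublattice $11$. ∎

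**Remark.** In part 2 the five-point equation (10) closes exactly on two potentials per site. Complex conjugation relates the two sublattices only in the limit, and we do not claim that the transformations of Section 4 preserve this triangular form.

**Remark.** With $\theta=\varphi=0$, part 1 says that the scalar lattice potential KdV equation, with slowly varying parameters, is a second-order discretization of the vacuum Ernst equation for waves of arbitrary polarization.
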